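\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{eg}[thm]{Example}
\newtheorem*{Rels}{Related Works}
\newtheorem*{Out}{Outline of the paper}
\newtheorem*{NoCon}{Notation and Conventions}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Auteq}{Auteq}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\newcommand{\hcat}{h_{\mathrm{cat}}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\OO}{\mathscr{O}}
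\newcommand{\PC}{\mathcal{P}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\CB}{\mathbb{C}}
\newcommand{\RB}{\mathbb{R}}
\newcommand{\QB}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title[Categorical entropy and Albanese fibres]{Categorical Entropy and Albanese Fibres: A Local-to-Global Principle for the Gromov--Yomdin Equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, on every smooth complex projective variety, the Gromov--Yomdin equality for a derived autoequivalence follows from the same equality along the fibres of the Albanese morphism.
More precisely, if the categorical entropy exceeds the logarithm of the numerical spectral radius, then an excess at least as large occurs for the objects supported on a single Albanese fibre, on which neither the canonical bundle nor its inverse is ample.
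For a finite Albanese morphism there are no such fibres, and we recover a theorem of Yoshida.

The proof rests on an exact formula for the entropy function of an arbitrary autoequivalence.
Its terms are the entropy on an abelian variety, the dynamical degrees of periodic subvarieties of the Albanese image, and the entropies along the fibres.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $X$ be a smooth complex projective variety, and let $\Phi\in\Auteq(X)$ be an autoequivalence of $D^b(X)$.
Dimitrov, Haiden, Katzarkov, and Kontsevich \cite{DHKK} attached to $\Phi$ an \emph{entropy function} $h_t(\Phi)$, $t\in\RB$.
It is the exponential growth rate of the complexity $\delta_t(G,\Phi^nG)$, where $G$ is a generator, and $\hcat(\Phi)=h_0(\Phi)$ is the \emph{categorical entropy}.
Let $\rho(\Phi^N)$ be the spectral radius of $\Phi$ on the numerical Grothendieck group $N(X)$.
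One always has $\hcat(\Phi)\geq\log\rho(\Phi^N)$ \cite{KST}, and Kikuta and Takahashi \cite{KT} proposed the \emph{Gromov--Yomdin equality}
\begin{equation}\tag{GY}\label{GY}
\hcat(\Phi)=\log\rho(\Phi^N).
\end{equation}

Yoshida \cite[Theorem 5.1]{Yos} proved \eqref{GY} for all $\Phi$ when the Albanese morphism $a_X\colon X\to\Alb(X)$ is finite.
Generic finiteness is not enough, since \eqref{GY} fails on every surface containing a $(-2)$-curve \cite{Mat}.
In this paper we prove a form of Yoshida's theorem that has no hypothesis on $X$.
It concerns one autoequivalence at a time, so it also applies to varieties on which \eqref{GY} holds for some autoequivalences and fails for others.

\subsection{Results}

For a closed subset $Z\subset X$, not necessarily invariant in any sense, let $D^b_Z(X)$ be the category of objects supported on $Z$.
We put
\begin{align*}
h_t(\Phi;Z)&\coloneqq\sup_{E\in D^b_Z(X)}\ \limsup_{n\to\infty}\frac1n\log\delta_t(G,\Phi^nE),\\
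\rho(\Phi;Z)&\coloneqq\sup_{E\in D^b_Z(X)}\ \limsup_{n\to\infty}\abs{[\Phi^nE]}^{1/n},
\end{align*}
where $\abs{-}$ is a norm on $N(X)_\RB$, and $h_t(\Phi;\varnothing)=-\infty$.
For $Z=X$ these numbers are $h_t(\Phi)$ and $\rho(\Phi^N)$.

We call a fibre $F$ of $a_X$ \emph{definite} if $\omega_X|_F$ or $\omega_X^{-1}|_F$ is ample, and \emph{indefinite} otherwise.
Finite fibres are definite.
As ampleness is an open condition, the union $Z_X$ of the indefinite fibres is closed.

\begin{thm}[See Section \ref{ss:main}]\label{thm:main}
Let $X$ be any smooth projective variety, and let $\Phi\in\Auteq(X)$.
\begin{enumerate}
\item Either $\Phi$ satisfies \eqref{GY}, or there is an indefinite fibre $F$ of $a_X$ with
\[
0<\hcat(\Phi)-\log\rho(\Phi^N)\leq h_0(\Phi;F)-\log\rho(\Phi;F).
\]
\item We have $\hcat(\Phi)=\max\{\log\rho(\Phi^N),\,h_0(\Phi;Z_X)\}$.
\end{enumerate}
\end{thm}

The second inequality in (1) can be an equality, and each term in (2) can be the larger one (Example \ref{eg}).
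The case $Z_X=\varnothing$ already contains both Yoshida's theorem and the theorem of Kikuta and Takahashi on varieties with ample or anti-ample canonical bundle.

\begin{cor}[See Section \ref{ss:main}]\label{cor:ample}
Assume that $\omega_X$ or $\omega_X^{-1}$ is $a_X$-ample.
For every $\Phi\in\Auteq(X)$ there is $\tau\in\RB$ such that
\[
h_t(\Phi)=\log\rho(\Phi^N)+\tau t\qquad\text{for all }t\in\RB.
\]
Moreover, the mass growth satisfies $h_\sigma(\Phi)=\log\rho(\Phi^N)$ for every numerical stability condition $\sigma$ with the support property on $N(X)$.
\end{cor}

The hypothesis holds whenever $\omega_X$ or $\omega_X^{-1}$ is ample relative to a morphism onto a variety with finite Albanese morphism.
It therefore covers blow-ups of such varieties along smooth centres, Fano fibrations over them, and families of canonically polarized varieties over them.

We obtain Theorem \ref{thm:main} from two exact formulas.
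The first applies to an arbitrary morphism $c\colon X\to C$ of smooth projective varieties.
We say that $\Phi$ \emph{covers} $\psi\in\Aut(C)$ if
\begin{equation}\label{eq:cover}
\Phi(E\otimes c^*M)\cong\Phi(E)\otimes c^*\psi_*M
\qquad\text{for all }E\in D^b(X),\ M\in D^b(C).
\end{equation}
For a $\psi$-periodic subvariety $W\subset C$, let $\lambda(W)$ be the largest dynamical degree of $\psi$ along $W$ (see Section \ref{ss:degrees}).
We write $z_W$ for a very general closed point of $W$, and $X_Z=c^{-1}(Z)$ for $Z\subset C$.

\begin{thm}[See Section \ref{s:fibration}]\label{thm:fibration}
Suppose that $\Phi\in\Auteq(X)$ covers $\psi$.
Then, for every $t\in\RB$,
\[
h_t(\Phi)=\max_W\bigl\{\log\lambda(W)+h_t(\Phi;X_{z_W})\bigr\},
\]
where $W$ runs through the $\psi$-periodic subvarieties of $c(X)$.
The maximum is attained at some $W$ with $h_t(\Phi;X_W)=h_t(\Phi)$.
Moreover, $\rho(\Phi^N)\geq\lambda(W)\rho(\Phi;X_{z_W})$ for every $W$.
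\end{thm}

An autoequivalence need not cover an automorphism of $\Alb(X)$, as the Poincar\'e transform shows.
The second formula removes this difficulty.
Let $B$ be the largest abelian subvariety of $\Aut^0(X)$, let $C\subset\Alb(X)$ be an abelian subvariety complementary to the image of $B$, and put $Y=a_X^{-1}(C)$.
Then $B\times Y\to X$ is a connected \'etale cover, and the fibres of $Y\to C$ are fibres of $a_X$.

\begin{thm}[See Proposition \ref{prop:normal} and Section \ref{ss:formula}]\label{thm:formula}
For every $\Phi\in\Auteq(X)$, some power $\Phi^k$, $k>0$, lifts to an autoequivalence $Q\circ(\Psi\boxtimes\Xi)$ of $B\times Y$, where $Q$ is standard, $\Psi\in\Auteq(B)$, and $\Xi\in\Auteq(Y)$ covers an automorphism $\psi$ of the variety $C$.
For all $t\in\RB$,
\[
k\,h_t(\Phi)=h_t(\Psi)+h_t(\Xi)
=h_t(\Psi)+\max_W\bigl\{\log\lambda(W)+h_t(\Xi;Y_{z_W})\bigr\},
\]
where $W$ runs through the $\psi$-periodic subvarieties of $a_X(Y)$.
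\end{thm}

The term $h_t(\Psi)$ is known (Theorem \ref{thm:abelian}), and we compute the contribution of the definite fibres (Lemma \ref{lem:definite}).
We do not compute the contribution of an indefinite fibre in general.
When $\Alb(X)=0$, that would be the original problem on $X$.

\begin{Rels}
Before \cite{Yos}, the equality \eqref{GY} had been proved for curves \cite{Kik}, for abelian surfaces and simple abelian varieties \cite{Ysk}, and for bielliptic surfaces \cite{YosB}.
Fan \cite{Fan26} independently proved it for all abelian varieties, and also determined $h_t$ and the polynomial entropy there.
We use the abelian case as an input.
Counterexamples to \eqref{GY} are given in \cite{Fan18,Ouc,Mat,YosB,YosH}.

Theorem \ref{thm:fibration} is a categorical counterpart of Bowen's inequality for factor maps \cite{Bow} and of the product formula of Dinh and Nguy\^en \cite{DN}.
Its last step follows the comparison between the entropies of a category, a subcategory, and the quotient in \cite{BCJKL}.
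Lemma \ref{lem:visits} is a variant of familiar recurrence statements for the Zariski topology; compare \cite{Din,BGT}.

The plan of lifting to a product, and the shape of the normal form, come from \cite[Propositions 5.7 and 5.12]{Yos}.
There the product is supplied by Kawamata's structure theorem, $Y$ is of general type, and $\Xi$ is a line bundle twist.
Here $Y$ is arbitrary, $\psi$ may have positive entropy, and $\Xi$ need not be standard.
We use instead the commutator pairing of Polishchuk \cite{Pol} and Orlov \cite{Orl02}.
The link between invariant subvarieties of $\Pic^0$ and relative equivalences, which underlies Lemma \ref{lem:covers}, is studied in \cite{CL}.
\end{Rels}

\begin{Out}
Section \ref{s:prelim} collects the background.
Section \ref{s:fibration} proves Theorem \ref{thm:fibration}, and Section \ref{s:normal} constructs the normal form.
Section \ref{s:applications} combines the two and ends with an example.
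\end{Out}

\begin{NoCon}\leavevmode
\begin{itemize}
\item Varieties and subvarieties are irreducible and defined over $\CB$. Functors are derived, and $\MM_L=(-)\otimes L$.
\item \emph{Very general} means outside a countable union of proper closed subsets.
\item The symbols $\lesssim$ and $\asymp$ denote bounds up to positive constants. The constants may depend on $t$, but not on the varying object or the number of iterations.
\item For an abelian variety $A$, we write $\PC_A$ for the normalized Poincar\'e bundle on $A\times\wh A$, and $P_\alpha$ for the line bundle given by $\alpha\in\wh A$.
\end{itemize}
\end{NoCon}

\section{Preliminaries}\label{s:prelim}

\subsection{Categorical entropy with supports}

An object is \emph{built from} $E_1,\dots,E_r$ if it is a direct summand of an iterated extension of these objects, each used once.
This relation is transitive and is preserved by exact functors.
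The \emph{weight} of a list of shifted objects $E_1[n_1],\dots,E_r[n_r]$ is $\sum_ie^{n_it}$.
The complexity $\delta_t(E',E)$ is the infimum of the weights of the lists of shifts of $E'$ from which $E$ is built.

For a very ample line bundle $H$, the object $G=G_X=\bigoplus_{i=0}^{\dim X}H^i$ is a classical generator \cite[Theorem 4]{Orl09}.
Put
\[
\norm E_t\coloneqq\sum_{i\in\ZZ}e^{-it}\dim\Hom(G,E[i]).
\]
If $E$ is built from $E_1,\dots,E_r$, then $\norm E_t\leq\sum_i\norm{E_i}_t$.
By \cite[Theorem 2.6 and its proof]{DHKK}, we have $\norm E_t\asymp\delta_t(G,E)$, and $\frac1n\log\norm{\Phi^nG}_t$ converges to $h_t(\Phi)$.
In particular, a change of generator changes $\norm-_t$ by a bounded factor, and
\begin{equation}\label{eq:functor}
\norm{\Theta E}_t\lesssim\norm{\Theta G}_t\,\norm E_t
\end{equation}
uniformly in $E$ and in the exact functor $\Theta$.
A numerical class is determined by its Euler pairings with finitely many objects, so
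\begin{equation}\label{eq:class}
\abs{[E]}\lesssim\norm E_0.
\end{equation}

If $K\in D^b(X)$ has support $Z$, then $G\otimes K$ classically generates the thick tensor ideal generated by $K$.
This ideal is $D^b_Z(X)$ by \cite[Theorem 3.15]{Tho}.
Hence
\begin{equation}\label{eq:support}
h_t(\Phi;Z)=\limsup_{n\to\infty}\frac1n\log\norm{\Phi^n(G\otimes K)}_t .
\end{equation}
It follows that $h_t(\Phi;Z\cup Z')$ is the maximum of $h_t(\Phi;Z)$ and $h_t(\Phi;Z')$.
Applying \eqref{eq:functor} to $\Phi^{\pm1}$, we see that $h_t(\Phi;Z)$ is finite for $Z\neq\varnothing$, and that $h_t(\Phi^m;Z)=m\,h_t(\Phi;Z)$ for $m>0$.
Likewise, $\rho(\Phi^m;Z)=\rho(\Phi;Z)^m$.

\subsection{Line bundles and dynamical degrees}\label{ss:degrees}

\begin{lem}\label{lem:line}
Let $V$ be a smooth projective variety of dimension $w$.
There is an ample divisor $H$ such that
\[
\norm{\OO_V(D)}_t\lesssim(H+M)^w
\]
for all divisors $D,M$ for which $M+D$ and $M-D$ are nef.
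\end{lem}

\begin{proof}
Choose $H$ such that $H-K_V$ is ample and the sum of $H$ and any nef divisor is very ample \cite[Example 1.8.23]{Laz}.
Put $N=H+M$.
The Koszul complex of $w+1$ general sections of $N$ resolves $\OO_V(D)$ by a bounded number of bundles $\OO_V(D+kN)$ with $1\leq k\leq w+1$.
These are very ample, and have no higher cohomology by Kodaira vanishing.
The degree of a nondegenerate projective variety exceeds its codimension, and $N-D$ is nef.
Therefore
\[
h^0(D+kN)\leq(D+kN)^w+w\leq(k+1)^wN^w+w,
\]
and $\sum_ih^i(D)\lesssim(H+M)^w$.
Apply this bound to the pairs $(D-iH,M+wH)$ for $0\leq i\leq w$.
\end{proof}

Let $\psi$ be an automorphism of a projective variety $C$, let $L$ be very ample, and let $W\subset C$ be a subvariety of dimension $w$ with $\psi(W)=W$.
Put
\[
\deg_i(\psi^n)=(\psi^{n*}L)^i\cdot L^{w-i}\cdot W,
\qquad
\lambda(W)=\max_{0\leq i\leq w}\ \lim_{n\to\infty}\deg_i(\psi^n)^{1/n}.
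\]
If $W$ is only periodic, we let $n$ run through the multiples of its period.
The automorphism $\psi|_W$ lifts to a functorial resolution $\wt W$.
Since $L$ is nef and big on $\wt W$, the limits above are the dynamical degrees of the lift.
Gromov's volume estimate \cite{Gro,DS}, applied to the inverse of the lift, says that
\begin{equation}\label{eq:lov}
\limsup_{n\to\infty}\frac1n\log\Bigl(\sum_{k=0}^n\psi^k_*H\Bigr)^w\leq\log\lambda(W)
\end{equation}
for every ample divisor $H$ on $\wt W$.

\subsection{Kernels and the Rouquier isomorphism}

Call an object \emph{point-like} if its endomorphisms are scalars and it has no negative self-extensions.
A point-like object with finite support is a shifted skyscraper sheaf \cite[Lemma 4.5]{Huy}.
The Fourier--Mukai kernel of an autoequivalence is unique up to isomorphism.
It is point-like, because convolution with the inverse kernel takes it to $\OO_\Delta$.
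We need the following standard seesaw principle.

\begin{lem}\label{lem:seesaw}
Let $T,V$ be smooth projective varieties and $\mathcal E,\mathcal E'\in D^b(T\times V)$.
Suppose that, over every closed point of $T$, their fibres are isomorphic and point-like.
Then $\mathcal E'\cong\mathcal E\otimes\mathrm{pr}_T^*N$ for a unique $N\in\Pic(T)$.
\end{lem}

\begin{proof}
The fibres of $\mathrm{pr}_{T*}\mathbf R\mathcal Hom(\mathcal E,\mathcal E')$ have no cohomology in negative degrees, and have one-dimensional $H^0$.
Locally it is thus a complex of vector bundles in degrees $\geq0$ whose first differential has constant rank.
So its zeroth cohomology is a line bundle $N$ compatible with base change.
The evaluation map $\mathcal E\otimes\mathrm{pr}_T^*N\to\mathcal E'$ is an isomorphism on every fibre, hence an isomorphism.
For $\mathcal E'=\mathcal E$ the identity trivializes $N$, and uniqueness follows from the projection formula.
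\end{proof}

By Rouquier's theorem \cite[Th\'eor\`eme 4.18]{Rou11}, conjugation by $\Phi$ preserves the subgroup $\Aut^0(X)\times\Pic^0(X)$ of $\Auteq(X)$ and acts on it as an automorphism of algebraic groups.
Abelian subvarieties of a connected algebraic group are central, so $\Aut^0(X)$ has a largest one, $B_X$.
Then
\[
S_X\coloneqq B_X\times\Pic^0(X)
\]
is the largest abelian subvariety of $\Aut^0(X)\times\Pic^0(X)$.
Hence $\Phi$ induces an automorphism $\varphi_\Phi$ of $S_X$.
Writing $U_s=b_*\circ\MM_L$ for $s=(b,L)$, we have $\Phi U_s\Phi^{-1}\cong U_{\varphi_\Phi(s)}$.

\subsection{Abelian varieties}

For an abelian variety $B$ we have $S_B=B\times\wh B$.
Let $\BC$ be the line bundle $\PC_B(b',\beta)\otimes\PC_B(b,\beta')^{-1}$ on $S_B\times S_B$, written in the coordinates $((b,\beta),(b',\beta'))$.
An automorphism $g$ of $S_B$ is \emph{isometric} if $(g\times g)^*\BC\cong\BC$.
In matrix form, this is Orlov's condition $\wt g=g^{-1}$.

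\begin{thm}\label{thm:abelian}
Let $B$ be an abelian variety.
\begin{enumerate}
\item \textup{(\cite[Theorem 4.14]{Orl02})} Every isometric automorphism of $S_B$ equals $\varphi_\Psi$ for some $\Psi\in\Auteq(B)$.
\item \textup{(\cite[Theorem 4.2]{Yos} for $t=0$; \cite[Theorem 1.1]{Fan26})} For every $\Psi\in\Auteq(B)$ there is $\tau(\Psi)\in\RB$ with $h_t(\Psi)=\log\rho(\Psi^N)+t\,\tau(\Psi)$.
\end{enumerate}
\end{thm}

\section{Entropy of autoequivalences over a base}\label{s:fibration}

In this section we prove Theorem \ref{thm:fibration}.
We fix $t\in\RB$, a morphism $c\colon X\to C$ of smooth projective varieties, a very ample line bundle $L$ on $C$, and $\Phi\in\Auteq(X)$ covering $\psi$.
For closed $Z\subset C$, applying \eqref{eq:cover} to $G\otimes c^*\OO_Z$ shows that $\Phi$ maps $D^b_{X_Z}(X)$ onto $D^b_{X_{\psi(Z)}}(X)$.
In particular, $\psi$ preserves $c(X)$.

For $M\in D^b(C)$ and a point $z\in C$, closed or not, put
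\[
b^i_z(M)=\dim_{k(z)}H^i(M\otimes k(z)),\qquad b_z(M)=\sum_ie^{-it}b^i_z(M).
\]
These functions of $z$ are upper semicontinuous and take finitely many values, and $b_z(M\otimes M')=b_z(M)b_z(M')$.
Let $\RR(E)=c_*(G^\vee\otimes E)$, so that $\RR$ is right adjoint to $G\otimes c^*(-)$.
For closed $z$, the projection formula gives
\begin{equation}\label{eq:betti}
b_z(\RR E)=\norm{E\otimes c^*\OO_z}_t.
\end{equation}

\subsection{Building an object from its fibres}

The first lemma reduces questions on $X$ to questions on $C$.
It does not require $c$ to be smooth, flat, or surjective.

\begin{lem}\label{lem:bar}
There are $N_1,\dots,N_r\in D^b(C)$ such that every $E\in D^b(X)$ is built from the objects $G\otimes c^*(N_i\otimes\RR E)$, $1\leq i\leq r$.
\end{lem}

\begin{proof}
Put $E_0=E$, and let $E_{k+1}$ be the cone of the counit $G\otimes c^*\RR E_k\to E_k$.
The counit becomes split surjective after applying $\RR$.
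Hence $E_k\to E_{k+1}$ induces zero on $\Hom^*(G,-)$.
The generator $G$ is strong \cite{BV}.
By the ghost lemma \cite[Lemma 4.11]{Rou08}, there is an integer $l$, independent of $E$, such that $E_0\to E_l$ vanishes.
So $E$ is a summand of the fibre of this morphism, and is built from the objects $G\otimes c^*\RR E_k$ with $k<l$.

The object $\RR E_{k+1}$ is built from $\RR E_k$ and $\RR G\otimes\RR E_k[1]$.
By induction, $\RR E_k$ is built from $2^k$ objects of the form $(\RR G)^{\otimes i}[i]\otimes\RR E$, with exponents $i$ independent of $E$.
\end{proof}

The complexity of an object of $D^b(C)$ is not bounded by its local Betti numbers, as the powers of $L$ show.
The next lemma says that such twists are the only obstruction.
For a locally closed subset $\Sigma\subset C$, put $b_\Sigma(M)=\sum_ie^{-it}\max_{z\in\Sigma}b^i_z(M)$.

\begin{lem}\label{lem:local}
Every $M\in D^b(C)$ is built from one object whose support is disjoint from $\Sigma$, and objects $L^{j}[n]$, with $j,n\in\ZZ$, of total weight $\lesssim b_\Sigma(M)$.
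\end{lem}

\begin{proof}
We may assume that $\Sigma\cap\Supp M\neq\varnothing$.
Let $T$ be the set of generic points of its components, and let $R$ be the semilocal ring of $C$ at $T$.
Represent $M_R$ by a bounded complex $(\Pi,d)$ of finite free $R$-modules whose total rank is as small as possible.
We claim that
\begin{equation}\label{eq:rank}
\rk\Pi^i\leq3\max_{z\in T}b^i_z(M).
\end{equation}

Suppose that $d^i\otimes k(z)\neq0$ for all $z\in T$.
The Chinese remainder theorem then gives $x\in\Pi^i$ and $\phi\in(\Pi^{i+1})^\vee$ such that $\phi(d^ix)$ is a unit.
We could then split off a contractible summand, contrary to minimality.
So $d^i\otimes k(z)=0$ for some $z\in T$.
Over $\OO_{C,z}$, write $\Pi$ as the sum of a minimal complex and a contractible one.
The $i$-th differential of the contractible summand is zero, so the generic rank $r_i$ of $d^i$ is at most $\min\{b^i_z(M),b^{i+1}_z(M)\}$.
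At the generic point $\xi$ of $C$ we have $\rk\Pi^i=r_{i-1}+r_i+b^i_\xi(M)$.
Each of the three terms is at most $\max_{z\in T}b_z^i(M)$, which proves \eqref{eq:rank}.

There is a section $\sigma$ of some $L^j$, $j>0$, vanishing at no point of $T$, such that $\Pi$ and the isomorphism $M_R\cong\Pi$ are defined over $C_\sigma=\{\sigma\neq0\}$.
Clearing denominators, we extend $\Pi$ to a complex $\wt\Pi$ on $C$ whose $i$-th term is a sum of $\rk\Pi^i$ copies of a power of $L$.
For perfect complexes, morphisms over $C_\sigma$ are obtained from twisted morphisms over $C$ by inverting $\sigma$.
Thus, after replacing $\sigma$ by a power and $\wt\Pi$ by a twist, multiplication by $\sigma$ factors as
\[
M\otimes L^{-j}\xrightarrow{\ \alpha\ }\wt\Pi\longrightarrow M.
\]
Because of this factorization, the cone of $(\sigma,\alpha)\colon M\otimes L^{-j}\to M\oplus\wt\Pi$ is isomorphic to $M\oplus\Cone(\alpha)$.
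By the octahedral axiom, it is also an extension of $M'=\Cone(\sigma)$ by $\wt\Pi$.
Hence $M$ is built from $M'$ and from objects $L^{j'}[n]$ of total weight at most $3b_\Sigma(M)$.

We have $b_\Sigma(M')\leq(1+e^t)b_\Sigma(M)$, and $\Sigma\cap\Supp M'$ has smaller dimension than $\Sigma\cap\Supp M$.
After at most $\dim C+1$ such steps, the remaining object has support disjoint from $\Sigma$.
\end{proof}

\subsection{The fibre cocycle}

Put $\kappa=\max_z\sum_ib_z(N_i)$, and define
\[
u_n(z)=\log\bigl(\kappa\,b_{\psi^nz}(\RR\Phi^nG)\bigr)\qquad(z\in c(X)).
\]
For closed $z$, this equals $\log(\kappa\norm{\Phi^n(G\otimes c^*\OO_z)}_t)$ by \eqref{eq:cover} and \eqref{eq:betti}.
In particular, $u_n$ is finite everywhere.
Apply Lemma \ref{lem:bar} to $E=\Phi^nG$, and then apply $\RR\Phi^m$.
Since $\RR\Phi^m(G\otimes c^*M)\cong\RR\Phi^mG\otimes\psi^m_*M$, we obtain
\begin{equation}\label{eq:cocycle}
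u_{n+m}(z)\leq u_n(z)+u_m(\psi^nz).
\end{equation}

Let $W\subset c(X)$ be a subvariety with $\psi(W)=W$, and let $\eta$ be its generic point.
The sequence $u_n(\eta)$ is subadditive, and $u_n(z_W)=u_n(\eta)$ for all $n$.
By \eqref{eq:support},
\begin{equation}\label{eq:alpha}
h_t(\Phi;X_{z_W})=\lim_{n\to\infty}\frac{u_n(\eta)}n .
\end{equation}
Special points of $W$ may have faster growth.
We control them with the following lemma.

\begin{lem}\label{lem:visits}
Let $\psi$ be an automorphism of a variety $W$, let $D\subset W$ be closed, and let $\theta>0$.
There are a $\psi$-invariant closed subset $Z\subset W$ with $\dim Z\leq\dim D$ and a constant $N$ such that
\[
\#\{0\leq i<n\mid\psi^iz\in D\}\leq\theta n+N
\]
for all $n$ and all points $z\in W\setminus Z$.
\end{lem}

\begin{proof}
We use induction on $\dim D$, the case $D=\varnothing$ being trivial.
After dividing $\theta$ by the number of components, we may assume that $D$ is irreducible.
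If $D$ is periodic, let $Z$ be its orbit.
Otherwise, choose an integer $K\geq2/\theta$ and put $D'=\bigcup_{k=1}^K(D\cap\psi^{-k}D)$.
Then $\dim D'<\dim D$.
Any two visits of an orbit to $D\setminus D'$ are more than $K$ steps apart, so there are at most $\theta n/2+1$ of them.
Apply the induction hypothesis to $D'$ and $\theta/2$.
\end{proof}

\subsection{Proof of the entropy formula}

We now prove the first two assertions of Theorem \ref{thm:fibration}.
Replacing $\Phi$ by $\Phi^m$ multiplies every term of the formula by $m$ and does not change the periodic subvarieties.
So, when we deal with a given $W$, we may assume that $\psi(W)=W$.
We write $w=\dim W$, and denote the number \eqref{eq:alpha} by $\alpha$.

\medskip\noindent\textbf{Step 1: The lower bound.}
Cut $W$ by $i$ general members of $\abs L$ and $w-i$ general members of $\abs{\psi^n_*L}$.
They form a regular sequence on $W$, and cut out a reduced set $T$ of $\deg_i(\psi^n)$ points.
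By the Koszul resolution and \eqref{eq:cover}, the object $\Phi^nG\otimes c^*\OO_T$ is built from $2^w$ objects
\[
\Phi^n\bigl(G\otimes c^*(\OO_W\otimes L^{-j})\bigr)\otimes c^*L^{-j'}[j+j'],\qquad0\leq j,j'\leq w.
\]
Semicontinuity, \eqref{eq:betti}, and \eqref{eq:functor} give
\[
\deg_i(\psi^n)\,b_\eta(\RR\Phi^nG)\leq\norm{\Phi^nG\otimes c^*\OO_T}_t\lesssim\norm{\Phi^nG}_t .
\]
Hence $\log\lambda(W)+\alpha\leq h_t(\Phi)$.

\medskip\noindent\textbf{Step 2: A uniform bound on an open set.}
For the reverse inequality, choose $W$ of smallest dimension among the periodic subvarieties of $c(X)$ with $h_t(\Phi;X_W)=h_t(\Phi)$.
Such subvarieties exist, since $c(X)$ is one.

Fix $\varepsilon>0$, and choose $m_0$ with $u_{m_0}(\eta)<m_0(\alpha+\varepsilon)$.
Apply Lemma \ref{lem:visits} to $\psi^{m_0}$ and the proper closed subset $D=\{z\in W\mid u_{m_0}(z)>u_{m_0}(\eta)\}$.
We obtain a $\psi^{m_0}$-invariant closed set $Z\subsetneq W$.
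On $\Sigma=W\setminus Z$, inequality \eqref{eq:cocycle} gives
\[
u_{m_0n}\leq n\,u_{m_0}(\eta)+(\theta n+N)\bigl(\max_Wu_{m_0}-u_{m_0}(\eta)\bigr).
\]
If $\theta$ is chosen small enough, it follows that
\begin{equation}\label{eq:uniform}
\max_\Sigma u_m\leq m(\alpha+\varepsilon)\qquad\text{for all large multiples $m$ of $m_0$.}
\end{equation}
The components of $Z$ are periodic, so the choice of $W$ gives
\begin{equation}\label{eq:smaller}
h_t(\Phi;X_Z)<h_t(\Phi).
\end{equation}

\medskip\noindent\textbf{Step 3: Building the iterates.}
Let $\pi\colon\wt W\to C$ be the morphism from a functorial resolution of $W$, and put $G_W=G\otimes c^*\pi_*\OO_{\wt W}$.
This object generates $D^b_{X_W}(X)$.
As $\pi_*\OO_{\wt W}$ is $\psi$-invariant, we have $\Phi^mG_W\cong\Phi^mG\otimes c^*\pi_*\OO_{\wt W}$.

The complexes $N_i\otimes\RR\Phi^mG$ have Tor-amplitude $O(m)$, because $\Phi$ has a bounded kernel.
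Since $\Sigma$ is $\psi^{m_0}$-invariant, \eqref{eq:uniform} yields
\[
b_\Sigma(N_i\otimes\RR\Phi^mG)\lesssim m\,e^{m(\alpha+\varepsilon)}.
\]
Apply Lemmas \ref{lem:bar} and \ref{lem:local} to $\Phi^mG$, and tensor with $c^*\pi_*\OO_{\wt W}$.
For a large multiple $m$ of $m_0$, which we now fix, $\Phi^mG_W$ is built from objects of $D^b_{X_Z}(X)$ and from shifts of objects $G_W\otimes c^*L^j$ of total weight at most $e^{m(\alpha+2\varepsilon)}$.
Let $J$ bound the numbers $\abs j$ that occur.

Iterate this construction using \eqref{eq:cover}.
Then $\Phi^{mn}G_W$ is built from objects of $D^b_{X_Z}(X)$ and from shifts, of total weight at most $e^{mn(\alpha+2\varepsilon)}$, of objects
\[
G_W\otimes c^*\LC,\qquad\LC=\bigotimes_{k=0}^{n-1}\psi^{mk}_*L^{j_k},\quad\abs{j_k}\leq J.
\]
The object $G_W\otimes c^*\LC$ is the image of $\pi^*\LC$ under the exact functor $G\otimes c^*\pi_*(-)$ from $D^b(\wt W)$ to $D^b_{X_W}(X)$.
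Lemma \ref{lem:line}, with $M=J\sum_{k<n}\pi^*\psi_*^{mk}L$, therefore gives
\[
\delta_t(G_W,G_W\otimes c^*\LC)\lesssim\norm{\pi^*\LC}_t\lesssim\Bigl(\sum_{k=0}^{mn}\psi^k_*H\Bigr)^w,
\]
with constants independent of $n$ and $\LC$.
By \eqref{eq:lov}, a sufficiently large $l=mn$ has the following property.
The object $\Phi^lG_W$ is built from finitely many objects $E_i\in D^b_{X_Z}(X)$ and from shifts of $G_W$ of total weight at most $e^{l\gamma}$, where $\gamma=\log\lambda(W)+\alpha+3\varepsilon$.

\medskip\noindent\textbf{Step 4: Conclusion.}
For every $r\geq0$, applying $\Phi^{lr}$ gives
\[
\norm{\Phi^{l(r+1)}G_W}_t\leq e^{l\gamma}\norm{\Phi^{lr}G_W}_t+\sum_i\norm{\Phi^{lr}E_i}_t .
\]
Hence $h_t(\Phi)=h_t(\Phi;X_W)\leq\max\{\gamma,h_t(\Phi;X_Z)\}$.
By \eqref{eq:smaller}, $h_t(\Phi)\leq\gamma$.
As $W$ does not depend on $\varepsilon$, we conclude that $h_t(\Phi)\leq\log\lambda(W)+\alpha$. \qed

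\subsection{The numerical inequality}

\begin{lem}\label{lem:numerical}
Assume that $\psi(W)=W$, and put $w=\dim W$ and $\ell=[\OO_X]-[c^*L^{-1}]$.
For every $E$ supported on $X_{z_W}$, there is $v\in N(X)_\QB$ such that
\[
\ell^i\cdot(\Phi^N)^n(\ell^{w-i}\cdot v)=\deg_i(\psi^n)\,[\Phi^nE]
\qquad(n\geq0,\ 0\leq i\leq w).
\]
\end{lem}

\begin{proof}
By d\'evissage, we may assume that $E=\OO_V$ for a subvariety $V\subset X_{z_W}$.
The relative Hilbert scheme of $X_W\to W$ has countably many irreducible components, all projective.
Since $z_W$ is very general, $V$ belongs to a component that dominates $W$.
In this component choose a subvariety $W'$ that is generically finite over $W$, of degree $r>0$.
Let $\mathcal V\to W'$ be the universal family, which is flat, and let $e\colon\mathcal V\to X$ be the evaluation map.
All members of the family have numerical class $[\OO_V]$.
Put $v=[e_*\OO_{\mathcal V}]/r$.

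For $L_1,\dots,L_w\in\Pic(C)$, the class $\prod_j(1-[L_j^{-1}])\cdot[\OO_{W'}]$ is the class of a zero-cycle of degree $r(L_1\cdots L_w\cdot W)$ in the Grothendieck group of coherent sheaves on $W'$.
Pulling back to $\mathcal V$ and pushing forward to $X$, we get
\[
\prod_j(1-[c^*L_j^{-1}])\cdot v=(L_1\cdots L_w\cdot W)\,[\OO_V].
\]
Take $i$ of the $L_j$ equal to $\psi^{n*}L$ and the others equal to $L$.
Now apply $\Phi^n$ and use \eqref{eq:cover}.
\end{proof}

The left side of the identity in the lemma has norm $\lesssim\norm{(\Phi^N)^n}$.
This gives $\rho(\Phi^N)\geq\lambda(W)\rho(\Phi;X_{z_W})$, and completes the proof of Theorem \ref{thm:fibration}.

\section{A normal form over the Albanese variety}\label{s:normal}

\subsection{The product cover}

\begin{setup}\label{setup}
Let $X$ be a smooth projective variety, $A=\Alb(X)$, and $B=B_X$.
There is a homomorphism $\iota\colon B\to A$ with $a_X(b\cdot x)=a_X(x)+\iota(b)$.
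Its kernel is finite by the Nishi--Matsumura theorem (see \cite{Bri}).
Choose an abelian subvariety $C\subset A$ such that
\[
\mu\colon B\times C\to A,\qquad(b,z)\mapsto\iota(b)+z,
\]
is an isogeny.
Put $Y=a_X^{-1}(C)$, $c=a_X|_Y\colon Y\to C$, $P=B\times Y$, and $q=\id_B\times c$.

The action map $p\colon P\to X$ is the base change of $\mu$ along $a_X$.
Since $\pi_1(X)\to\pi_1(A)$ is surjective, $P$ is connected and $\pi_1(P)\to\pi_1(B\times C)$ is surjective.
In particular, $Y$ is a smooth projective variety, and $\omega_Y\cong\omega_X|_Y$.
The Galois group of $p$ is $\Gamma=\iota^{-1}(C)$, acting by $\gamma(b,y)=(b+\gamma,(-\gamma)\cdot y)$.

The abelian variety $S'=S_B\times\wh C$ acts on $D^b(P)$, through the translations of $B$ and the line bundles in $q^*\Pic^0(B\times C)$.
We again write $U_s$ for this action.
It commutes with $\Gamma$, and it is faithful by the surjectivity on fundamental groups.
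Let $\epsilon=\id_B\times\wh\mu\colon S_X\to S'$, which is an isogeny.
\end{setup}

We call $\wt\Phi\in\Auteq(P)$ a \emph{lift} of $\Phi$ if $p_*\wt\Phi\cong\Phi p_*$ and $\wt\Phi p^*\cong p^*\Phi$.
For instance, $U_{\epsilon(s)}$ lifts $U_s$.

\begin{lem}[{cf.\ \cite[Proposition 5.7]{Yos}}]\label{lem:lift}
For every $\Phi\in\Auteq(X)$, some power $\Phi^k$, $k>0$, has a lift $\wt\Phi$.
There is an automorphism $\varphi$ of the abelian variety $S'$ with $\wt\Phi U_s\wt\Phi^{-1}\cong U_{\varphi(s)}$ for all $s\in S'$.
\end{lem}

\begin{proof}
Factoring $\mu$ into cyclic isogenies, we write $p$ as a tower of connected cyclic covers $X_{i+1}\to X_i$.
Each is defined by a torsion line bundle $L_i\in\Pic^0(X_i)$.
An autoequivalence of $X_i$ that commutes with $\MM_{L_i}$ lifts to $X_{i+1}$ (\cite[Proposition 4.3 and Remark 4.4]{KS}; see also \cite{BM}).
The abelian variety $S_{X_i}$ has finitely many points of any given order, so every autoequivalence of $X_i$ has a power that commutes with $\MM_{L_i}$.
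Going up the tower proves the first assertion.

A lift of the identity fixes $\OO_P$, and sends each skyscraper sheaf to a skyscraper sheaf in the same fibre of $p$.
By \cite[Corollary 5.23]{Huy}, it is $\gamma_*$ for some $\gamma\in\Gamma$.
Hence, for $s\in S_X$,
\[
\wt\Phi\,U_{\epsilon(s)}\wt\Phi^{-1}\cong\gamma(s)_*\circ U_{\epsilon(\varphi_\Phi^k(s))}
\]
with $\gamma(s)\in\Gamma$.
The map $s\mapsto\gamma(s)$ is a homomorphism from a divisible group to a finite group, so it is trivial.
As $S'$ acts faithfully, $\varphi_\Phi^k$ preserves $\ker\epsilon$ and descends to the required $\varphi$.
\end{proof}

\subsection{Two consequences of the seesaw principle}

\begin{lem}\label{lem:centralizer}
If $\Theta\in\Auteq(P)$ commutes with $U_s$ for all $s\in S_B$, then $\Theta\cong U_{s_0}\boxtimes\Xi$ for some $s_0\in S_B$ and $\Xi\in\Auteq(Y)$.
\end{lem}

\begin{proof}
The kernel of $\Theta$ lives on $B^2\times Y^2$.
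We use the coordinates $(b_1,b_2-b_1)$ on $B^2$.
Conjugation by $U_{(b,\beta)}$ translates the first coordinate by $b$, and tensors with $P_\beta$ in the second.
The Poincar\'e transform in the second coordinate thus turns the kernel into a point-like object $K$ on $S_B\times Y^2$ that is invariant under all translations of $S_B$.

By Lemma \ref{lem:seesaw}, the pullback of $K$ under the addition map $S_B\times S_B\times Y^2\to S_B\times Y^2$ is $N\boxtimes K$ for some $N\in\Pic(S_B)$.
Restricting to $S_B\times\{0\}\times Y^2$ gives $K\cong N\boxtimes K_Y$, where $K_Y=K|_{\{0\}\times Y^2}$.
Restricting further to a point of $\Supp K_Y$ shows that $N$ is translation invariant, that is, $N\in\Pic^0(S_B)$.
The inverse transform of such an $N$ is the kernel of some $U_{s_0}$.
So $\Theta\cong U_{s_0}\boxtimes\Xi$, where $\Xi$ has kernel $K_Y$.
The same argument applies to $\Theta^{-1}$, and its second factor is inverse to $\Xi$.
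\end{proof}

\begin{lem}\label{lem:covers}
Let $\Xi\in\Auteq(Y)$ have kernel $K$.
Suppose that $\chi$ is an automorphism of $\wh C$ with $\Xi\circ\MM_{c^*P_\xi}\cong\MM_{c^*P_{\chi(\xi)}}\circ\Xi$ for all $\xi\in\wh C$.
Then there is an automorphism $\psi$ of the variety $C$ such that
\[
K\otimes\mathrm{pr}_1^*c^*M\cong K\otimes\mathrm{pr}_2^*c^*\psi_*M\qquad\text{for all }M\in D^b(C).
\]
In particular, $\Xi$ covers $\psi$.
\end{lem}

\begin{proof}
Lemma \ref{lem:seesaw} gives $N\in\Pic(\wh C)$ and an isomorphism on $\wh C\times Y^2$ which reads, in the coordinates $(\xi,y_1,y_2)$,
\[
K\otimes\PC_C(c(y_1),\xi)\cong K\otimes\PC_C(\wh\chi c(y_2),\xi)\otimes N .
\]
Restriction to a point of $\Supp K$ shows that $N\in\Pic^0(\wh C)$, say $N\cong\PC_C(z_0,-)$.
Define $\psi$ by $\psi^{-1}(z)=\wh\chi(z)+z_0$.
The right side is then $K\otimes\PC_C(\psi^{-1}c(y_2),\xi)$.
Every $M\in D^b(C)$ is the Poincar\'e transform of some $M'\in D^b(\wh C)$.
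Tensor both sides with $M'$ and push forward to $Y^2$.
\end{proof}

\subsection{The normal form}

For homomorphisms $u\colon C\to B$ and $v\colon B\to\wh C$, let $\tau_u(b,y)=(b+u(c(y)),y)$, and let $\PC_v$ be the line bundle $\PC_C(c(y),v(b))$ on $P$.
Put $Q_{u,v}=\MM_{\PC_v}\circ\tau_u^*$.
The Poincar\'e bundle is multiplicative in each variable.
Consequently, conjugation by $Q_{u,v}$ acts on $S'$ as
\begin{equation}\label{eq:shear}
(b,\beta,\xi)\longmapsto(b,\beta,\xi+v(b)+\wh u(\beta)).
\end{equation}

\begin{prop}\label{prop:normal}
The lift in Lemma \ref{lem:lift} has the form
\[
\wt\Phi\cong Q_{u,v}\circ(\Psi\boxtimes\Xi),\qquad\Psi\in\Auteq(B),\quad\Xi\in\Auteq(Y).
\]
There is an automorphism $\psi$ of the variety $C$ that is covered by $\Xi$ with respect to $c$, and by $\wt\Phi$ with respect to $c\circ\mathrm{pr}_Y$.
\end{prop}

\begin{proof}
The kernels of the functors $U_s$ form a family over $S'$, given by Poincar\'e bundles on the graphs of translations.
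By multiplicativity, the two families $U_sU_{s'}$ and $U_{s'}U_s$ over $S'\times S'$ differ by the pullback $\BC'$ of $\BC$.
By Lemma \ref{lem:seesaw}, the families $\wt\Phi U_s\wt\Phi^{-1}$ and $U_{\varphi(s)}$ differ by a line bundle $N$ on $S'$.
When we conjugate the first relation by $\wt\Phi$, the factor $N\boxtimes N$ appears on both sides.
The uniqueness in Lemma \ref{lem:seesaw} thus gives $(\varphi\times\varphi)^*\BC'\cong\BC'$.

The restriction of $\BC'$ to $\{s\}\times S'$ is trivial exactly when $s\in\{0\}\times\wh C$.
So $\varphi$ restricts to an automorphism $\chi$ of $\wh C$, and induces an isometric automorphism $g$ of the quotient $S_B$.
Every homomorphism $S_B\to\wh C$ has the form $(b,\beta)\mapsto v(b)+\wh u(\beta)$.
Hence $\varphi$ is $g\times\chi$ followed by a map \eqref{eq:shear}.

By Theorem \ref{thm:abelian}, we can choose $\Psi$ with $\varphi_\Psi=g$.
Then $(\Psi^{-1}\boxtimes\id)\circ Q_{u,v}^{-1}\circ\wt\Phi$ acts on $S'$ as $\id\times\chi$.
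By Lemma \ref{lem:centralizer} it equals $U_{s_0}\boxtimes\Xi$, and we absorb $U_{s_0}$ into $\Psi$.
The functor $\Xi$ satisfies the hypothesis of Lemma \ref{lem:covers}.
The isomorphism of kernels in that lemma shows that both $\Xi$ and $\Psi\boxtimes\Xi$ cover $\psi$.
So does $\wt\Phi$, because $Q_{u,v}$ commutes with tensoring by objects pulled back from $Y$.
\end{proof}

\section{Applications to the Gromov--Yomdin equality}\label{s:applications}

Throughout this section we keep Setup \ref{setup}, and we fix $\Phi$, $k$, $\wt\Phi$, $\Psi$, $\Xi$, and $\psi$ as in Proposition \ref{prop:normal}.

\subsection{The entropy formula}\label{ss:formula}

Let $z\in c(Y)$ be a closed point, and let $F=Y_z=a_X^{-1}(z)$.
Take $e\in D^b(B)$, and let $E\in D^b(Y)$ be either $\OO_V$ for a subvariety $V\subset F$, or an object $E'\otimes c^*\OO_z$.
Then
\[
Q_{u,v}(e\boxtimes E)\cong U_se\boxtimes E\qquad\text{for some }s\in S_B.
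\]
In the first case this holds because $c$ is constant on $V$.
In the second, write $e\boxtimes E=q^*(e\boxtimes\OO_z)\otimes\mathrm{pr}_Y^*E'$ and do the same computation on $B\times C$.

Objects of the first kind span the Grothendieck group of $D^b_F(Y)$.
Objects of the second kind are taken by $\Xi$ to objects of the same kind over $\psi(z)$.
Also, $\Psi$ normalizes $S_B$, and $S_B$ acts trivially on $N(B)$.
By induction on $n$, there are therefore $s_n\in S_B$ such that
\begin{align}
\wt\Phi^n(e\boxtimes E)&\cong U_{s_n}\Psi^ne\boxtimes\Xi^nE&&\text{for }E=G_Y\otimes c^*\OO_z,\label{eq:iterate}\\
[\wt\Phi^n(e\boxtimes E)]&=[\Psi^ne\boxtimes\Xi^nE]&&\text{for all }E\in D^b_F(Y).\label{eq:iteratenum}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Choose $G_X$ such that $p^*G_X$ is a generator on $P$.
With these generators, adjunction gives $\norm{p_*K}_t=\norm K_t$ for $K\in D^b(P)$.
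Since $p_*(p^*G_X\otimes K)\cong G_X\otimes p_*K$, formula \eqref{eq:support} shows that
\begin{equation}\label{eq:descent}
h_t(\wt\Phi;Z)=k\,h_t(\Phi;p(Z))\qquad\text{for every closed }Z\subset P.
\end{equation}

By semicontinuity, $\norm{U_sG_B}_t$ is bounded for $s\in S_B$.
So \eqref{eq:functor} gives $\norm{U_se}_t\asymp\norm e_t$ uniformly in $s$.
By \eqref{eq:iterate} and the K\"unneth formula,
\begin{equation}\label{eq:product}
\norm{\wt\Phi^n(e\boxtimes E)}_t\asymp\norm{\Psi^ne}_t\,\norm{\Xi^nE}_t\qquad\text{for }E=G_Y\otimes c^*\OO_z.
\end{equation}
Taking $e=G_B$, we get $h_t(\wt\Phi;B\times Y_z)=h_t(\Psi)+h_t(\Xi;Y_z)$.
Now apply Theorem \ref{thm:fibration} to $\wt\Phi$ and to $\Xi$, and use \eqref{eq:descent} with $Z=P$.
\end{proof}

\subsection{Definite fibres}

\begin{lem}\label{lem:definite}
There is an integer $d$ with the following property.
If $F=Y_z$ is a nonempty definite fibre, then $\Xi^n\OO_y$ is a shifted skyscraper sheaf for all $y\in F$ and $n\geq0$, and $h_t(\Xi;F)=dt$.
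\end{lem}

\begin{proof}
Let $\omega$ be whichever of $\omega_Y^{\pm1}$ is ample on $F$.
We begin with the argument of Bondal and Orlov \cite{BO}.
For $y'\in Y_{\psi(z)}$, the object $\Xi^{-1}\OO_{y'}$ is supported on $F$.
It is invariant under $\MM_\omega$, because $\Xi$ commutes with the Serre functor.
Its cohomology sheaves thus have constant Hilbert polynomials, and hence finite support.
Being point-like, it is a shifted skyscraper sheaf.
Every $y\in F$ arises in this way: for $y'\in\Supp\Xi\OO_y$ we have $\Hom^*(\OO_y,\Xi^{-1}\OO_{y'})\neq0$.

Let $Y^\circ$ be the set of points whose skyscraper sheaves are sent by $\Xi$ to shifted skyscraper sheaves.
By \cite[Corollaries 5.23 and 6.14 and their proofs]{Huy}, applied to $\Xi$ and $\Xi^{-1}$, the set $Y^\circ$ is open, and the kernel of $\Xi$ over $Y^\circ\times Y$ is a shifted line bundle on the graph of an open immersion $f\colon Y^\circ\to Y$.
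So there are $\Lambda\in\Pic(Y)$ and $d\in\ZZ$, independent of $z$, such that $\Xi E\cong f_*(E\otimes\Lambda)[d]$ for all $E$ supported in $Y^\circ$.
We have shown that $F\subset Y^\circ$ and $f(F)=Y_{\psi(z)}$.
As $f^*\omega\cong\omega$, the bundle $\omega$ is ample on $Y_{\psi(z)}$ as well.
By induction, every $f^n$ is defined near $F$.
This proves the first assertion and the inequality $h_t(\Xi;F)\geq dt$.

Let $H$ be the very ample bundle defining $G_Y$.
The bundle $\omega$ is relatively ample over an open subset of $C$ that contains all the points $\psi^n(z)$, $n\geq0$.
Hence there is an $r$ such that $\omega^r\otimes\Lambda^{\pm1}$ and $\omega^r\otimes H^{\pm1}$ are nef on all the fibres $f^n(F)$.
Let $\pi\colon V\to F$ be a resolution of a component of $F$.
Up to the shift $[nd]$, the space $\Hom^*(G_Y,\Xi^n(G_Y\otimes\pi_*\OO_V))$ is the sum of the cohomologies of the line bundles
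\[
D_n=\pi^*\Bigl(H^i\otimes f^{n*}H^{-j}\otimes\bigotimes_{m=0}^{n-1}f^{m*}\Lambda\Bigr),\qquad0\leq i,j\leq\dim Y.
\]
The bundles $\pi^*\omega^{r(n+2\dim Y)}\otimes D_n^{\pm1}$ are nef.
By Lemma \ref{lem:line}, the cohomology of $D_n$ grows at most polynomially in $n$.
Now \eqref{eq:support} gives $h_t(\Xi;F)\leq dt$.
\end{proof}

\subsection{Proof of the local-to-global principle}\label{ss:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:fibration} to $\wt\Phi$ with $t=0$.
Let $W$ attain the maximum and satisfy $h_0(\wt\Phi;B\times Y_W)=\hcat(\wt\Phi)$, and put $F=Y_{z_W}$.
By Section \ref{ss:formula} and Theorem \ref{thm:abelian},
\begin{equation}\label{eq:h}
k\,\hcat(\Phi)=\log\lambda(W)+\log\rho(\Psi^N)+h_0(\Xi;F).
\end{equation}
Put $\nu=\lim\frac1n\log\abs{[\Psi^n\OO_0]}$, where $\OO_0$ is the skyscraper sheaf at the origin of $B$.
The map $p$ sends $\{0\}\times F$ onto $F$.
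Thus \eqref{eq:descent}, \eqref{eq:product} with $e=\OO_0$, and \eqref{eq:class} give
\begin{equation}\label{eq:hF}
\nu+h_0(\Xi;F)\leq k\,h_0(\Phi;F).
\end{equation}

We turn to the numerical side.
The maps $p^*\colon N(X)_\RB\to N(P)_\RB$ and $N(B)_\RB\otimes N(Y)_\RB\to N(P)_\RB$ are injective.
Moreover, $p^*p_*=\sum_{\gamma\in\Gamma}\gamma_*$, and $\Gamma$ acts trivially on $N(B)$.
For $E\in D^b_F(Y)$, formula \eqref{eq:iteratenum} therefore gives
\begin{equation}\label{eq:numproduct}
\abs{[\Phi^{kn}p_*(e\boxtimes E)]}\asymp\abs{[\Psi^ne]}\cdot\Bigl|\sum_{\gamma\in\Gamma}\gamma_*[\Xi^nE]\Bigr|.
\end{equation}
Let $r$ be the supremum, over $E\in D^b_F(Y)$, of the upper exponential growth rate of the last factor.
The objects $p_*(\OO_0\boxtimes E)$ span the Grothendieck group of $D^b_F(X)$, so
\begin{equation}\label{eq:rhoF}
k\log\rho(\Phi;F)=\nu+r.
\end{equation}
The same argument shows that $r$ is unchanged if $n$ is restricted to the multiples of the period of $W$.
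We make this restriction.

Apply Lemma \ref{lem:numerical} to the corresponding power of $\wt\Phi$ and to the object $e\boxtimes E$.
We choose the very ample bundle $L$ on $C$ to be pulled back from $A/\iota(B)$.
Then the class $\ell$ on $P$ is pulled back from $X$.
Applying $p_*$ to the identity in the lemma, we obtain
\[
\deg_i(\psi^n)\,\abs{[\Phi^{kn}p_*(e\boxtimes E)]}\lesssim\norm{(\Phi^N)^{kn}}.
\]
Choose $e$ with $\abs{[\Psi^ne]}^{1/n}\to\rho(\Psi^N)$.
Then \eqref{eq:numproduct} yields
\[
k\log\rho(\Phi^N)\geq\log\lambda(W)+\log\rho(\Psi^N)+r.
\]
Subtract this from \eqref{eq:h}, and use \eqref{eq:class}, \eqref{eq:hF}, and \eqref{eq:rhoF}.
We find
\begin{equation}\label{eq:final}
0\leq\hcat(\Phi)-\log\rho(\Phi^N)\leq\frac{h_0(\Xi;F)-r}k\leq h_0(\Phi;F)-\log\rho(\Phi;F).
\end{equation}

Suppose that $F$ is definite.
Lemma \ref{lem:definite} gives $h_0(\Xi;F)=0$, and taking $E=\OO_y$ shows that $r\geq0$.
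So \eqref{GY} holds by \eqref{eq:final}.
This proves (1).

The inequality $\geq$ in (2) is clear, and equality holds if $\Phi$ satisfies \eqref{GY}.
Otherwise the very general fibre $F$ over $W$ is indefinite.
By openness of ampleness, so is every fibre over $W$.
Since $Z_X$ is $B$-invariant, $p(B\times Y_W)\subset Z_X$.
The choice of $W$ and \eqref{eq:descent} now give $\hcat(\Phi)\leq h_0(\Phi;Z_X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ample}]
All fibres are definite.
By Theorem \ref{thm:formula}, Theorem \ref{thm:abelian}, and Lemma \ref{lem:definite}, the function $h_t(\Phi)$ is affine in $t$, with slope $(\tau(\Psi)+d)/k$.
Its value at $0$ is $\log\rho(\Phi^N)$ by Theorem \ref{thm:main}.
The last assertion follows from Ikeda's inequalities $\log\rho(\Phi^N)\leq h_\sigma(\Phi)\leq\hcat(\Phi)$ \cite{Ike}.
\end{proof}

\subsection{An example}

\begin{eg}\label{eg}
Let $A$ be an abelian surface with a group automorphism of positive topological entropy.
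Blow up the origin, and then a fixed point on the exceptional curve.
The automorphism lifts to an automorphism $f$ of the resulting surface $X$.
The only indefinite fibre of $a_X$ is $F=R\cup R'$, where $R$ is a $(-2)$-curve and $R'$ is a $(-1)$-curve.

Let $T_{\OO_R}$ be the spherical twist, and put $\Theta=T_{\OO_R}\circ\MM_{\OO_X(R)}$.
Then $\hcat(\Theta)>0$ by \cite[Theorem 1.2]{Mat}.
The map $\Theta^N$ preserves the filtration by dimension of support, and acts on each graded piece as the identity or a reflection.
So its eigenvalues are $\pm1$, and Theorem \ref{thm:main}(2) gives $h_0(\Theta;F)=\hcat(\Theta)$.

The functor $f_*$ commutes with $\Theta$.
It also fixes the sheaves $\OO_R(i)$ and $\OO_{R'}(i)$, which generate $D^b_F(X)$.
For $\Phi=f_*^m\circ\Theta^l$ with $m,l\geq0$, we thus have $h_0(\Phi;F)=l\,\hcat(\Theta)$, $\rho(\Phi;F)=1$, and $\log\rho(\Phi^N)=m\,\htop(f)$.
Theorem \ref{thm:main}(2) gives
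\[
\hcat(f_*^m\circ\Theta^l)=\max\{m\,\htop(f),\ l\,\hcat(\Theta)\}.
\]
Hence $\Phi$ satisfies \eqref{GY} exactly when $m\,\htop(f)\geq l\,\hcat(\Theta)$.
For $m=0<l$, the bound in Theorem \ref{thm:main}(1) is attained.
For $m\gg l>0$, the equality \eqref{GY} holds on $X$ although it fails along $F$, so the principle has no converse for a single autoequivalence.
\end{eg}

\end{document}
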